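\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\SF}{SF}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\re}{Re}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sfc}{\mathsf{c}}
\newcommand{\pl}{\partial}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A short proof of a spectral flow formula]{A short proof of the spectral
flow formula for Dirac operators with local boundary conditions}
\author{Claude}
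\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D_F$ be a Dirac operator on a compact even dimensional manifold $M$,
subject to the local boundary condition given by an invertible selfadjoint
endomorphism $F$, and let $g\colon M\to U(n)$ be smooth. A theorem of
Gorokhovsky and Lesch computes the spectral flow from $D_F$ to $g^{-1}D_Fg$ on
the boundary. We derive it from one integration by parts: the direct sum of
$D_F$ and an explicit operator on a cylinder becomes invertible, along the
whole path, after a bounded mass term is added. The proof needs no heat kernel,
no splitting formula, and no deformation of the metric, of $F$ or of $g$. The
cobordism invariance of the spectral flow is the special case $F=1$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{SecIntro}

Consider a Dirac operator $D$ on a graded Clifford module
$\cE=\cE^0\oplus\cE^1$ over a compact even dimensional manifold $M$ with
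boundary $N$. An invertible selfadjoint Clifford linear endomorphism $F$ of
$\cE^0|_N$ determines a local boundary condition, and with it a selfadjoint
realization $D_F$. The positive and negative subbundles of $F$ carry Dirac
operators $B^+$ and $B^-$. For a smooth map $g\colon M\to U(n)$, the spectral
flow along the segment from $D_F$ to $g^{-1}D_Fg$ is
\begin{equation}\label{EqMain}
  \SF(D_F,g)=\SF(B^+,g|_N)=-\SF(B^-,g|_N).
\end{equation}

This is the main theorem of A.~Gorokhovsky and M.~Lesch \cite{GL}, in the
sharper of its two forms. It is the odd counterpart of an index theorem of
D.~Freed \cite[Theorem~B]{Fr}. Planar domains had been treated earlier by
M.~Prokhorova \cite{Pr} and by M.~Katsnelson and V.~Nazaikinskii \cite{KN}.

The proof in \cite{GL} first deforms the metrics, $D$, $F$ and $g$ to product
form, using a continuity theorem for varying boundary value problems
\cite[Theorem~7.16]{BLZ}. It then localizes E.~Getzler's heat kernel formula
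for the spectral flow \cite{Ge}. J.~Yu \cite{Yu} extended \eqref{EqMain} to
families by an argument without heat kernels, which has four steps: the same
reduction to product form, a vanishing theorem for definite $F$, a splitting
formula which compares four boundary value problems, and a calculation on
finite cylinders. N.~Ivanov proved a related index theorem for families of
Dirac-like boundary problems, first from a general topological index theorem
\cite{Iv1} and then by means of boundary triplets and the Calder\'on projector
\cite{Iv2}.

The purpose of this note is to prove \eqref{EqMain} more simply. We add to
$D_F$ an operator $C$ on $[0,1]\times N$ whose spectral flow is visibly that of
$B^-$. Then we write down an involution $\Gamma$ which nearly anticommutes with
$D_F\oplus C$ and for which all boundary terms in Green's formula are
nonnegative. Adding a large multiple of $\Gamma$ makes the whole path
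invertible, and so $\SF(D_F,g)+\SF(B^-,g|_N)=0$.

The closest earlier proof is Yu's. We keep a cylinder calculation, and replace
his other three steps by the single identity \eqref{EqKey}. Its boundary term
on $M$ is $2\ip{|F|f^0}{f^0}$, so $F$ need not be normalized. It is used only
as an inequality, so no product structure is needed either. In particular, no
domain and no principal symbol is ever varied, and all homotopies are bounded
perturbations of a fixed operator. Besides elliptic theory on closed manifolds
we quote only the formal properties of the spectral flow and the
selfadjointness of elliptic boundary value problems, which is already needed to
state \eqref{EqMain}.

The ingredients of $\Gamma$ and $C$ have precedents. For definite $F$ the
grading operator serves as a mass term in the second proof of cobordism
invariance in \cite{GL}. Potentials matched to a chiral boundary condition are
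used by S.~Cecchini and R.~Zeidler \cite{CZ} and, for the spectral flow, by
P.~Shi \cite{Sh}. Mixing two copies of a collar by an orthogonal matrix of
cut-off functions is the device of U.~Bunke \cite{Bu}, on which the splitting
formulas of \cite{DZ} and \cite{Yu} rest; here it goes into the mass term
instead. The passage from an interval to a circle with a reflection occurs in
\cite[Remark~2.7]{Fr}.

Section~\ref{SecPrelim} fixes the conventions for the spectral flow and proves
a vanishing criterion. Section~\ref{SecMain} sets up the boundary value problem
and proves \eqref{EqMain}. The calculation on the cylinder, which is
independent of that proof, is in Section~\ref{SecCyl}.

\section{Preliminaries}\label{SecPrelim}

\subsection{Spectral flow}

All our paths have the form $A_u=A+W_u$, $0\le u\le1$, where $A$ is selfadjoint
with compact resolvent and $W_u$ is a norm continuous path of bounded
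selfadjoint operators. Pick $0=u_0<\dots<u_r=1$ and $\varepsilon_j>0$ such that
$\pm\varepsilon_j$ are not eigenvalues of $A_u$ for $u_{j-1}\le u\le u_j$. If
$n_j(u)$ counts the eigenvalues of $A_u$ in $[0,\varepsilon_j)$, the spectral
flow is
\[
  \SF(A_u)=\sum_{j=1}^r\bigl(n_j(u_j)-n_j(u_{j-1})\bigr).
\]
It is independent of the choices, additive under concatenation, and invariant
under homotopies with fixed endpoints \cite{Ph,BLP}. By its definition it is
additive under direct sums, invariant under conjugation by a unitary, and zero
if all $A_u$ are injective.

Call $(A,g)$ \emph{admissible} if $A$ is as above, $g$ is a unitary mapping
$\Dom(A)$ onto itself, and $[A,g]$ is bounded. For an operator $T$ we write
\[
  T(u)=(1-u)T+u\,g^{-1}Tg=T+u\,g^{-1}[T,g],
\]
and $\SF(A,g)$ denotes the spectral flow of the path $A(u)$.

\begin{lemma}\label{LemSF}
Let $(A,g)$ be admissible and let $W$ be bounded and selfadjoint. Then
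\[
  \SF(A+W,g)=\SF(A,g)\qquad\text{and}\qquad\SF(-A,g)=-\SF(A,g).
\]
\end{lemma}

\begin{proof}
In the square $(s,u)\mapsto(A+sW)(u)$ the sides $u=0$ and $u=1$ are conjugate,
so they have the same spectral flow. By homotopy invariance, so do the sides
$s=0$ and $s=1$.

The number of eigenvalues of $A(u)$ in $(-\varepsilon_j,\varepsilon_j)$ is
constant on $[u_{j-1},u_j]$. Hence $\SF(A,g)+\SF(-A,g)$ telescopes to
$\dim\Ker(g^{-1}Ag)-\dim\Ker A=0$.
\end{proof}

\subsection{A vanishing criterion}

In the next statement $\Gamma$ need not preserve $\Dom(A)$.

\begin{prop}\label{PropVanish}
Let $(A,g)$ be admissible. Suppose that there are a selfadjoint unitary
$\Gamma$ and a constant $K\ge0$ such that
\begin{enumerate}[\upshape(i)]
\item $\|[\Gamma,g]\|\le\frac13$,
\item $\re\ip{Av}{\Gamma v}\ge-\frac13\|Av\|-K$ for all unit vectors
  $v\in\Dom(A)$.
\end{enumerate}
Then $\SF(A,g)=0$.
\end{prop}

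\begin{proof}
Put $k=\|[A,g]\|$ and fix $m>4k+3K$. By Lemma~\ref{LemSF} it suffices to show
that $(A+m\Gamma)(u)$ is injective for $0\le u\le1$. A unit vector $v$ in its
kernel would satisfy
\[
  Av=-u\,g^{-1}[A,g]v-m\Gamma(u)v .
\]
Since $\|\Gamma(u)\|\le1$ and $\|\Gamma(u)-\Gamma\|\le\frac13$, this gives
$\|Av\|\le k+m$ and $\re\ip{Av}{\Gamma v}\le k-\frac23m$. Then (ii) yields
$k-\frac23m\ge-\frac13(k+m)-K$, that is, $m\le4k+3K$, a contradiction.
\end{proof}

\section{The main result}\label{SecMain}

\subsection{The boundary value problem}

Let $M$ be a compact Riemannian manifold with boundary $N$; the parity of its
dimension will play no role. Let $\cE=\cE^0\oplus\cE^1$ be a graded Hermitian
Clifford module, with Clifford multiplication $\sfc$ and grading operator
$\gamma=1\oplus(-1)$. We define the symbol $\sigma$ of a first order operator
$T$ by $\sigma(d\varphi)=[T,\varphi]$. Let $D$ be an odd, formally selfadjoint
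first order differential operator on $\cE$ with symbol $\sfc$. Clifford
multiplication $J$ by the inward unit normal is unitary, $J^2=-1$, and Green's
formula reads
\begin{equation}\label{EqGreen}
  \ip{Ds}{t}-\ip{s}{Dt}=-\ip{Js}{t}_N,\qquad s,t\in H^1(M,\cE).
\end{equation}

The bundle $\cE^0|_N$ is a Clifford module over $N$ through
$\sfc_0(\xi)=-J\sfc(\xi)$, $\xi\in T^*N$. Let $D^\pl$ be a formally selfadjoint
operator with symbol $\sfc_0$. Let $F$ be a smooth invertible selfadjoint
endomorphism of $\cE^0|_N$ which commutes with $\sfc_0$. Denote by $\cF^\pm$
its positive and negative subbundles and by $P^\pm$ the projections onto them.
Then $B^\pm=P^\pm D^\pl P^\pm$ is a Dirac operator on $\cF^\pm$, with symbol
$\sfc_0|_{\cF^\pm}$. Finally, $D_F$ is the operator $D$ on the domain
\[
  \Dom(D_F)=\bigl\{f^0\oplus f^1\in H^1(M,\cE)\ \big|\
            f^1|_N=JFf^0|_N\bigr\}.
\]

We fix coordinates near $N$ once and for all. Take a geodesic collar
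$[0,\ell]\times N$, $\ell<1$, with normal coordinate $x$. Over it, identify
$\cE$ as a graded Hermitian bundle with the pull-back of $\cE|_N$, and write
$a\oplus Jb\in\cE|_N$ as a pair $(a,b)$ of elements of $\cE^0|_N$. Also
multiply sections by the square root of
$d\mathrm{vol}_M/(dx\,d\mathrm{vol}_N)$, which equals $1$ on $N$, so that the
$L^2$ scalar product on the collar is that of the product measure. The boundary
condition becomes $f^1=Ff^0$, we have $J(a,b)=(-b,a)$, and \emph{at $x=0$} the
symbol of $D$ is
\begin{equation}\label{EqSymbol}
  \sfc(\tau\,dx+\xi)=
  \begin{bmatrix}0&-\tau+\sfc_0(\xi)\\ \tau+\sfc_0(\xi)&0\end{bmatrix}.
\end{equation}

The following fact is contained in \cite[Proposition~3.1]{GL}. For completeness
we deduce it from the general theory.

\begin{prop}\label{PropSA}
The operator $D_F$ is selfadjoint and has compact resolvent.
\end{prop}

\begin{proof}
The standard criterion is as follows; see \cite[Section~7.2 and Theorems~7.17,
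7.20]{BB1}, or the survey \cite{BB2}. Let $L\subset\cE|_N$ be a smooth
subbundle with $JL=L^\perp$. Suppose that for every nonzero $\xi\in T^*N$ the
negative spectral subspace of $iJ^{-1}\sfc(\xi)$ is complementary to $L^\perp$.
Then $D$ is selfadjoint on the $H^1$ sections with boundary values in $L$, and
the smooth ones form a core.

Here $L=\{(a,Fa)\}$, and $JL=\{(-Fa,a)\}=L^\perp$. If $V^\pm$ are the positive
and negative subspaces of $i\sfc_0(\xi)$, the spectral subspace in question is
$V^-\oplus V^+$, by \eqref{EqSymbol}. It has the right dimension, and it meets
$L^\perp$ trivially because $F$ is invertible and preserves $V^+$. The
resolvent is compact by Rellich's theorem.
\end{proof}

\subsection{The spectral flow formula}

Let $g\in C^\infty(M,U(n))$ and $g_N=g|_N$. From now on all bundles are
tensored with $\mathbb C^n$, without change of notation, and $g$ acts on this
factor. The pairs $(D_F,g)$ and $(B^\pm,g_N)$ are then admissible.

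\begin{theorem}[Gorokhovsky--Lesch]\label{ThmMain}
We have
\[
  \SF(D_F,g)=\SF(B^+,g_N)=-\SF(B^-,g_N).
\]
In particular,
$\SF(D_F,g)=\frac12\bigl(\SF(B^+,g_N)-\SF(B^-,g_N)\bigr)$.
\end{theorem}

\begin{proof}
It is enough to prove $\SF(D_F,g)=-\SF(B^-,g_N)$ for every $F$. Indeed,
$\gamma D_F\gamma=-D_{-F}$ gives $\SF(D_F,g)=-\SF(D_{-F},g)$ by
Lemma~\ref{LemSF}, and replacing $F$ by $-F$ interchanges $B^+$ and $B^-$.

On sections $h=(h^0,h^1)$ of $\cF^-\oplus\cF^-$ over a separate cylinder
$[0,1]\times N$, again graded by $\gamma=1\oplus(-1)$, consider
\begin{equation}\label{EqC}
  C=\begin{bmatrix}0&-\pl_x+B^-\\ \pl_x+B^-&0\end{bmatrix},\qquad
  \Dom(C)=\bigl\{h\in H^1\ \big|\ h^1=h^0\text{ at }x=0,1\bigr\}.
\end{equation}
Let $g_N$ act independently of $x$. By Proposition~\ref{PropCyl} below,
$(C,g_N)$ is admissible and $\SF(C,g_N)=\SF(B^-,g_N)$. So we must show that
$\SF(A,G)=0$, where
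\[
  A=D_F\oplus C,\qquad G=g\oplus g_N .
\]
We do this with Proposition~\ref{PropVanish}.

\smallskip
\emph{The involution.} Let $0<\delta<\ell$, and choose a smooth real function
$\theta(x)$ with $\theta(0)=\pi$ and $\theta(x)=0$ for $x\ge\delta$. Over the
collar a section $f$ of $\cE$ splits as $f_++f_-$, where $f_\pm$ takes values
in $\cF^\pm\oplus\cF^\pm$. Thus for $x\le\ell$ we may regard $v=(f,h)$ as one
section $(f_+,f_-,h)$ over $[0,\ell]\times N$, whose last two entries lie in
the same bundle. There we put
\[
  \Gamma=\gamma
  \begin{bmatrix}1&0&0\\ 0&\cos\theta&\sin\theta\\
                 0&\sin\theta&-\cos\theta\end{bmatrix}.
\]
For $x\ge\delta$ this says $\Gamma(f,h)=(\gamma f,-\gamma h)$, and we use that
formula on the rest of $M$ and of the cylinder. The operator $\Gamma$ is a
selfadjoint unitary and preserves $H^1$. Only the entries $\sin\theta$
contribute to $[\Gamma,G]$, so
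\[
  \|[\Gamma,G]\|\le\sup_{x\le\delta,\ y\in N}|g(x,y)-g(0,y)| .
\]
Hence condition (i) holds for small $\delta$.

\smallskip
\emph{The boundary terms.} Let $Q=A\Gamma+\Gamma A$, where $A$ is applied to
$H^1$ sections as a differential expression. For $v=(f,h)\in\Dom(A)$ we claim
that
\begin{equation}\label{EqKey}
  2\re\ip{Av}{\Gamma v}-\ip{v}{Qv}
  =2\ip{|F|f^0}{f^0}_N+2\|h^0(0)\|_N^2+2\|h^0(1)\|_N^2\ \ge\ 0 .
\end{equation}
The left side equals $\ip{Av}{\Gamma v}-\ip{v}{A\Gamma v}$, so it is the sum of
the boundary terms in Green's formula. Put $S=P^+-P^-$, so that $SF=|F|$. At
$x=0$ we have $\Gamma(f,h)=(\gamma Sf,\gamma h)$. By \eqref{EqGreen} the
boundary of $M$ contributes
\[
  -\ip{Jf}{\gamma Sf}_N=\ip{(Ff^0,-f^0)}{(Sf^0,-SFf^0)}_N
  =2\ip{|F|f^0}{f^0}_N .
\]
The same computation with $F=S=1$ gives $2\|h^0(0)\|_N^2$ for the end $x=0$ of
the cylinder. At $x=1$ both the inward normal and $\Gamma$ have the opposite
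sign, and we get $2\|h^0(1)\|_N^2$. This proves \eqref{EqKey}.

\smallskip
\emph{The interior term.} Since $D$ and $C$ are odd, $Q$ vanishes outside the
region $x\le\delta$. In that region it is a first order differential operator,
whose symbol is the anticommutator of $\Gamma$ with the symbol of $A$. The
matrix \eqref{EqSymbol} is odd, preserves the splitting $f=f_++f_-$, and acts
on $f_-$ as the symbol of $C$ acts on $h$. Therefore the symbol of $A$, frozen
at $x=0$, anticommutes with $\Gamma$ for every value of $\theta$. The true
symbol differs from the frozen one by $O(x)$, and $\Gamma$ is pointwise
unitary. So the symbol of $Q$ is $O(\delta)$ on unit covectors, and
\[
  \|Qv\|\le K_1\delta\,\|v\|_{H^1}+K_\delta\|v\|,
\]
where $K_1$ does not depend on $\delta$. (The derivative of $\theta$ enters
only $K_\delta$.)

The operator $A$ is closed and its domain is a closed subspace of $H^1$. By the
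open mapping theorem, $\|v\|_{H^1}\le K_2(\|Av\|+\|v\|)$ on $\Dom(A)$, and
$K_2$ does not depend on $\delta$ because $A$ does not. Now fix $\delta$ so
small that (i) holds and $K_1K_2\delta\le\frac23$. For unit vectors
$v\in\Dom(A)$, \eqref{EqKey} gives
\[
  \re\ip{Av}{\Gamma v}\ge-\tfrac12\|Qv\|
  \ge-\tfrac13\|Av\|-\bigl(\tfrac13+\tfrac12K_\delta\bigr).
\]
This is condition (ii). Hence $\SF(A,G)=0$.
\end{proof}

\begin{cor}[Cobordism invariance]
If $g\in C^\infty(M,U(n))$, then $\SF(D^\pl,g_N)=0$.
\end{cor}

\begin{proof}
For $F=1$ we have $B^+=D^\pl$ and $\cF^-=0$.
\end{proof}

\begin{remark}
It is noted in \cite{GL} that the theorem is not confined to Dirac operators,
and the same is true of this proof. It applies verbatim to any odd, formally
selfadjoint, first order elliptic operator whose symbol along $N$ has the form
\eqref{EqSymbol} with $\sfc_0(\xi)$ skew-adjoint and commuting with $F$. The
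Clifford relations were used only to obtain this form, and the results quoted
from \cite{BB1} cover such operators.
\end{remark}

\section{The spectral flow on a cylinder}\label{SecCyl}

It remains to treat the operator \eqref{EqC}. We do so by unfolding the
interval to a circle.

\begin{prop}\label{PropCyl}
The pair $(C,g_N)$ is admissible, and $\SF(C,g_N)=\SF(B^-,g_N)$.
\end{prop}

\begin{proof}
Let $\T=\mathbb R/2\mathbb Z$. To $h$ associate the section $\phi$ of $\cF^-$
over $\T\times N$ given by $\phi(x)=h^0(x)$ and $\phi(-x)=h^1(x)$ for $0<x<1$.
This identification is unitary. The boundary conditions say that the two halves
of $\phi$ match, so $\Dom(C)$ becomes $H^1(\T\times N,\cF^-)$. With the
reflection $(\rho\phi)(x)=\phi(-x)$ we have
\[
  C=\rho\,(\pl_x+B^-),\qquad C(u)=\rho\,\bigl(\pl_x+B^-(u)\bigr).
\]
Since $\pl_x+B^-$ is elliptic on the closed manifold $\T\times N$, the adjoint
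of $C$ is $(-\pl_x+B^-)\rho=C$, with domain $H^1$. The resolvent is compact by
Rellich's theorem, and $[C,g_N]=\rho[B^-,g_N]$ is bounded. So the pair is
admissible.

Averaging over $\T$ is an orthogonal projection which commutes with every
$C(u)$. Its range consists of the sections independent of $x$, and there
$C(u)=B^-(u)$. On its kernel $C(u)$ is injective, because $\pl_x+B^-(u)$ acts
on the $j$-th Fourier coefficient as $i\pi j+B^-(u)$, with $j\ne0$ and $B^-(u)$
selfadjoint. Additivity of the spectral flow under direct sums finishes the
proof.
\end{proof}

\end{document}
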